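\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sliding Labeled Discs with Fewer than $2n$ Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of moves needed to bring $n$ labeled congruent discs in the plane to prescribed targets, where a move slides one disc along an arbitrary collision-free curve. Moving every disc out of the way and back takes $2n$ moves. This is asymptotically optimal when the radii are arbitrary, and also when the moves must be straight. For congruent sliding discs, the bounds have stood at $\lfloor 5n/3\rfloor$ and $2n$ since the model was introduced by Bereg, Dumitrescu and Pach.

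We show that $2n$ is not asymptotically optimal in this case: there is an absolute constant $c>0$ such that $(2-c)n$ moves always suffice. The proof sweeps the discs away while leaving a linear number of them in place. Such a sweep can be stopped only by long concave chains of nearly tangent discs, and we show by a rigidity argument that few discs can have such chains facing every direction. We also lower the upper bound for labeled discs in the lifting model from $9n/5$ to $7n/4$.

\medskip
\noindent\textbf{Keywords:} Disc reconfiguration, Sliding model, Motion planning, Disc packings
\end{abstract}

\section{Introduction}

Suppose that $n$ objects lie on a table, and that each has to be brought to a place of its own, one object at a time and without collisions. \emph{Reconfiguration} tasks of this kind are common in robotics and automation~\cite{AH}, and the basic measure of their cost is the number of moves.

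In this paper the objects are congruent discs, scaled to have \emph{diameter}~$1$, and we identify each disc with its center. A \emph{valid configuration} is a finite planar point set whose pairwise distances are at least~$1$. We are given two valid configurations $S=\{s_1,\dots,s_n\}$ and $T=\{t_1,\dots,t_n\}$, and the disc with label $i$ has to get from $s_i$ to $t_i$. In the \emph{sliding model}, a move takes one disc along a continuous curve, on which it may touch the other, stationary, discs but may not overlap them. A \emph{valid itinerary} is a sequence of moves that brings every disc to its target.

The \emph{universal algorithm}~\cite{Coins,BDP} slides all the discs far away and then slides them to their targets, in $2n$ moves. Bereg, Dumitrescu and Pach~\cite{BDP} showed that $2n-o(n)$ moves can be necessary if the radii are arbitrary. For labeled congruent discs the best known lower bound is $\lfloor 5n/3\rfloor$, and, to the best of our knowledge, no upper bound with a leading constant below $2$ was known; see the surveys in~\cite{Mover,SAR}. The question that we address is whether the universal algorithm is asymptotically optimal for congruent discs too.

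A natural way to save moves is to leave some discs in place while all the others are slid away. We say that a subset $K$ of a valid configuration \emph{can be spared} if the discs outside $K$ can be slid arbitrarily far away, one after the other, while those of $K$ do not move. The difficulty is that a few stationary discs may lock a large region. A concave row of touching discs cannot be broken from its concave side, and can only be taken apart from there by starting at one of its ends. Moreover, the labeling is arbitrary, so it does not suffice to find one large set that can be spared in $S$ and another one in $T$. We need nearly every disc to be a candidate.

We take the idea of choosing a direction from Halperin, van Kreveld, Miglioli-Levy and Sharir~\cite{SAR}. For a different problem, on straight moves of unlabeled discs, they process the discs in their order along a direction~$\delta$. They show that the only obstructions to this order are tangent or nearly tangent pairs of discs, and then choose $\delta$ to avoid the directions of these obstructions. In our setting an obstruction is a long chain of nearly tangent discs. It rules out a whole interval of directions, so a generic choice of $\delta$ is no longer enough, and most of our work goes into showing that these intervals rarely cover the circle.

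\paragraph{Contribution.}
We answer the question in the negative: $(2-c)n$ moves always suffice, for an absolute constant $c>0$ (Theorem~\ref{thm:main}). In Section~\ref{sec:prelim} we derive this from a statement about a single packing, which says that all but $\eps n$ discs can be colored with a fixed number of colors so that every sufficiently sparse monochromatic set can be spared (Theorem~\ref{thm:spare}).

In Section~\ref{sec:rails} we show that a disc that cannot be spared in some direction typically lies near a long and almost straight concave chain, which we call a rail. In Section~\ref{sec:rigid} we prove that rails cannot form concave triangles, nor concave parallelograms within a grid of rails, and conclude that few discs are obstructed in all directions.

In Section~\ref{sec:lift} we give a short independent argument for the lifting model, which lowers the upper bound for labeled discs of arbitrary radii from $9n/5$ to $\lfloor 7n/4\rfloor$.

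The constant $c$ that our proof gives is extremely small. We thus settle whether the leading constant in the sliding model is $2$, but we do not determine its value. This and other open problems are discussed in Section~\ref{sec:concl}.

\section{Related Work}

Three models have been studied. In the translating model~\cite{Coins} a move follows a segment, in the sliding model~\cite{BDP} it follows any curve, and in the lifting model~\cite{BD} a disc is picked up and put down at any free place. Table~\ref{tab} lists the bounds that are closest to our work.

\begin{table}[h]
\centering
\caption{\sf Worst-case number of moves. The discs are congruent unless stated otherwise.}
\label{tab}
\small
\begin{tabular}{|l|l|c|c|c|}
\hline
Model & Version & Lower bound & Upper bound & This paper\\
\hline\hline
Sliding~\cite{BDP} & Labeled & $\lfloor 5n/3\rfloor$ & $2n$ & $(2-c)n$\\
 & Arbitrary radii & $2n-o(n)$ & $2n$ & \\
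 & Unlabeled & $16n/15-o(n)$ & $3n/2+o(n)$ & \\
\hline
Translating~\cite{Coins} & Labeled & $2n$ & $2n$ & \\
\hline
Lifting~\cite{BD} & Arbitrary radii & $\lfloor 5n/3\rfloor$ & $9n/5$ & $\lfloor 7n/4\rfloor$\\
\hline
\end{tabular}
\end{table}

The second and fourth rows show that Theorem~\ref{thm:main} fails if we give up either the congruence of the discs or the curved moves. Minimizing the number of moves for a given instance is NP-hard in the sliding and translating models~\cite{DJ}; see also~\cite{GHN}. Recent work considers the complexity of reconfiguring squares with a constant number of moves per square~\cite{HLOP}.

Concave chains of touching discs are the building blocks of B\"or\"oczky's sparse stable packings~\cite{Bor}, and similar structures give the lower bound for unlabeled discs in~\cite{BDP}. Those works use such chains to build obstructions, whereas we show that every obstruction consists of them, and limit the ways in which they can coexist. Lemma~\ref{lem:exposed} below is an instance of the standard correspondence between a union of discs and its nerve~\cite{Edel}. Lemma~\ref{lem:par} is a quantitative relative of the familiar fact that parallel lines in a grid of rhombi are translates of each other~\cite{BC}.

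\section{Sparing Discs: Preliminary Analysis}
\label{sec:prelim}

In this section we state the main theorems, and reduce them to a bound on the number of discs that are obstructed in every direction.

Throughout, $P$ denotes a valid configuration of $n$ points. We often use the facts that two points of $P$ at distance less than $1$ coincide, and that a disc of radius $\rho\ge1$ contains at most $9\rho^2$ points of $P$. All constants in the $O(\cdot)$ notation are absolute.

\subsection{The Itinerary}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that any two labeled valid configurations $S$ and $T$, of $n$ points each, admit a valid itinerary in the sliding model with at most $(2-c)n$ moves.
\end{theorem}

\begin{theorem}\label{thm:spare}
For every $\eps>0$ there is an $R\ge3$ with the following property. In every valid configuration of $n$ points, all but at most $\eps n$ points can be colored with $1000$ colors, so that every monochromatic set whose pairwise distances exceed $R$ can be spared.
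\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:spare}]
Color $S$ and $T$, with $\eps=1/4$. For at least $n/2$ labels $i$, both $s_i$ and $t_i$ are colored, and at least $n/(2\cdot10^6)$ of these labels share the same pair of colors. Two labels $i\ne j$ \emph{conflict} if a point of $\{s_i,t_i\}$ is within distance $R$ of a point of $\{s_j,t_j\}$. A label conflicts with at most $36R^2$ others. Hence we can greedily pick a conflict-free set $I$ of labels with the same pair of colors, such that
\[
|I|\ge cn,\qquad c=\frac{1}{2\cdot10^6\,(36R^2+1)} .
\]
Both $\{s_i\mid i\in I\}$ and $\{t_i\mid i\in I\}$ can be spared in their respective configurations.

Fix a disc $\Omega$ that contains $S\cup T$ deep in its interior. Give every label a parking spot, the spots being at distance more than $2$ from $\Omega$ and from each other. A disc that reaches the boundary of $\Omega$ can go on to its spot, whichever other spots are occupied.

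We first park all the discs with labels outside $I$. We then slide the discs of $I$ to their targets, in any order. This is possible because the positions that a moving center must avoid form open discs of radius $1$ with disjoint closures, and these do not contain its target. Finally, we run backwards the process that parks the discs of $T$ with labels outside $I$. The total number of moves is at most $2n-|I|$.
\end{proof}

\subsection{Links and Tents}

A \emph{link} is a segment of length less than $2$ whose endpoints belong to $P$. A link contains no third point of $P$, so two links can meet only at a common endpoint or at a proper crossing. For $X\subseteq P$, let $G(X)$ be the union of the links with both endpoints in $X$, and let $F(X)$ be the unbounded component of the complement of $G(X)$. A point of $X$ is \emph{exposed} in $X$ if it lies in the closure of $F(X)$.

\begin{lemma}\label{lem:exposed}
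If $v$ is exposed in $X$, then its disc can be slid arbitrarily far away without colliding with the discs of $X\setminus\{v\}$.
\end{lemma}
\begin{proof}
The moving center has to avoid the union $U$ of the open discs of radius $1$ around the points of $X\setminus\{v\}$. The complement of $U$ is closed and semi-algebraic, so it has finitely many components, each of which is path-connected. If the component of $v$ is unbounded, we are done.

Otherwise, this component is compact and has positive distance from the others, so some closed curve in $U$ has nonzero winding number around $v$. Cut the curve into arcs, each contained in one of the discs of $U$. The centers of consecutive discs coincide or span a link. The union of two intersecting discs is simply connected and contains the segment between their centers, so the curve is homotopic in $U$ to the closed walk through the centers. This walk lies in $G(X)$ and has nonzero winding number around all points near $v$. These points are therefore not in $F(X)$, and $v$ is not exposed.
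\end{proof}

Fix a set $\Delta$ of $1000$ equally spaced unit vectors, rotated so that none of them is orthogonal to a segment spanned by $P$. Let $R\ge 3$ and $\delta\in\Delta$. A set $X\subseteq P$ is a \emph{$\delta$-tent} with \emph{apex} $u$ if $u$ is the extreme point of $G(X)$ in direction $\delta$, and no other exposed point of $X$ lies within distance $R$ of $u$.

\begin{lemma}\label{lem:tent}
Let $K\subseteq P$ have pairwise distances greater than $R$. If no point of $K$ is the apex of a $\delta$-tent, then $K$ can be spared.
\end{lemma}
\begin{proof}
Start with $X=P$. As long as $X$ has an exposed point outside $K$, remove it, using Lemma~\ref{lem:exposed}. Suppose that the process stops with $X\neq K$. Then $X$ has a point that is not exposed, so $G(X)$ is nonempty. The extreme point of $G(X)$ in direction $\delta$ is an exposed point of $X$. All exposed points belong to $K$, so $X$ is a $\delta$-tent with apex in $K$, a contradiction.
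\end{proof}

Call $u\in P$ \emph{blocked} if it is the apex of a $\delta$-tent for every $\delta\in\Delta$. We color each point that is not blocked by a direction for which it is not an apex. By Lemma~\ref{lem:tent}, Theorem~\ref{thm:spare} then follows from the next proposition, which is proved in Sections~\ref{sec:rails} and~\ref{sec:rigid}.

\begin{proposition}\label{prop:blocked}
For every $\eps>0$ there is an $R\ge3$ such that every valid configuration of $n$ points has at most $\eps n$ blocked points.
\end{proposition}

\noindent{\bf Remark.}
Tents can be abundant for a fixed generic direction. Bend a large square grid of touching discs very slightly, keeping the rows translates of each other and the columns translates of each other. Each point far from the boundary is then the corner of a quadrant with two concave sides, and so is the apex of a tent for almost a quarter of all directions.

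\section{Sparing Discs: From Tents to Rails}
\label{sec:rails}

In this section we follow the boundary of a tent away from its apex. We show that it contains a long chain of nearly tangent discs that faces the direction $\delta$, and that most such chains are extremely straight near their starting points.

\subsection{The Flanks of a Tent}

Let $X$ be a $\delta$-tent with apex $u$, and rotate the plane so that $\delta$ points up. Regard $G(X)$ as a plane graph, whose vertices are the endpoints and the crossings of its links. Walk along the boundary of $F(X)$, keeping $F(X)$ on the left, and starting from $u$ along the first link in clockwise order from the upward direction. Within distance $R$ of $u$, every vertex of the walk other than $u$ is a crossing. At a crossing the sector of $F(X)$ has an angle smaller than $\pi$, so the walk switches to another link and turns strictly to the left.

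\begin{lemma}\label{lem:flank}
The walk reaches distance $R$ from $u$ without repeating a vertex. Let $e_1,e_2,\dots$ be the links that it uses until then, directed along the walk, and let $\varphi_i$ be the direction of $e_i$, measured counterclockwise from the downward direction. Then $-\pi/2<\varphi_1<\varphi_2<\dots<\pi$. Moreover, $e_i$ lies within distance $2i$ of $u$, so there are at least $R/2$ links.
\end{lemma}
\begin{proof}
The first repetition of a vertex would close a simple polygon with $F(X)$ on its left. The polygon would be traversed clockwise, with total turning $-2\pi$. This is impossible, as it turns left at all its vertices but one.

So the walk reaches the circle of radius $R$ around $u$, and it stays below $u$. From the first point on the circle, continue counterclockwise along the circle up to the height of $u$, and return to $u$ horizontally. We get a simple closed curve that turns only to the left, so its total turning is $2\pi$. Its direction is $-\pi/2$ just before $u$, and $\pi$ at the end of the circular arc, which gives the bounds on $\varphi_i$. The last claim holds because links are shorter than $2$.
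\end{proof}

We call this part of the walk the \emph{right flank} of the tent. The \emph{left flank} is defined by the mirror image of the construction, and its directions $\psi_1<\psi_2<\cdots$ are measured clockwise from the downward direction. Note that $\varphi_1+\psi_1\ge0$.

Two links can cross at a small angle only in a very specific way. We call a point of $P$ the \emph{middle point} of a link $e$, and denote it by $m(e)$, if it lies within distance $0.15$ of the midpoint of $e$. There is at most one such point. Also, $m(e)$ and one endpoint of $e$ locate the other endpoint up to an error of $0.3$, and hence determine it.

\begin{lemma}\label{lem:shallow}
Let $e$ and $e'$ be crossing directed links whose directions differ by $\theta\le1/20$. Then both have length more than $1.98$, both have middle points, within distance $3\theta$ of their midpoints, and one of the following holds.
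\begin{enumerate}
\item $e'$ is \emph{ahead} of $e$: it starts at $m(e)$, the link $e$ ends at $m(e')$, and the crossing comes after the projection of $m(e)$ on $e$.
\item $e'$ is \emph{behind} $e$: it ends at $m(e)$, the link $e$ starts at $m(e')$, and the crossing comes before the projection of $m(e)$ on $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $e=pq$ and $e'=p'q'$. Place the crossing at the origin, with $e$ pointing in the positive $x$-direction. Any two of the four endpoints differ by at most $2\theta$ in their $y$-coordinates, and therefore by at least $\sqrt{1-4\theta^2}\ge1-3\theta^2$ in their $x$-coordinates. Since $3(1-3\theta^2)>2$, neither link spans all four points in the $x$-direction. The points $p,p'$ lie to the left of the origin and $q,q'$ lie to its right, so the order is $p,p',q,q'$ or $p',p,q',q$. Any two consecutive gaps in this order add up to less than $2$, so all three gaps lie in $[1-3\theta^2,1+3\theta^2]$. Hence each of the two inner points is within $2\theta+3\theta^2\le3\theta$ of the midpoint of the link that spans it. The two orders give the two cases.
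\end{proof}

\begin{lemma}\label{lem:lean}
If $R\ge4$, then $\max\{\varphi_2,\psi_2\}\ge1/40$.
\end{lemma}
\begin{proof}
Suppose not. Then $|\varphi_1|,|\psi_1|<1/40$, and Lemma~\ref{lem:shallow} applies to the first two links of each flank. If $e_2$ were behind $e_1$, then its middle point would be $u$, and it would start above $u$, which is impossible. So $e_2$ starts at $m(e_1)$. It crosses $e_1$ from right to left, so $m(e_1)$ lies strictly to the right of $e_1$. Symmetrically, the middle point of the first link of the left flank lies strictly to the left of that link. But these two links start at $u$, have lengths in $(1.98,2)$, and form an angle smaller than $1/20$. They therefore have the same other endpoint and are equal, a contradiction.
\end{proof}

\subsection{Chains}

A \emph{chain} is a polygonal path $p_0,\dots,p_m$ on points of $P$, with $m\ge2$, such that for every $0<i<m$ the segment $p_{i-1}p_{i+1}$ is a link, and the path turns at $p_i$ by an angle $\kappa_i\in(0,1/10]$, always to the same side. This side is the \emph{outer side} of the chain. The \emph{outer normal} of an edge is its unit normal that points to the outer side, and the \emph{bend} of the chain is $\sum_i\kappa_i$.

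\begin{lemma}\label{lem:chain}
Let $p_0,\dots,p_m$ be a chain with bend $\beta\le1$.
\begin{enumerate}
\item[(a)] For $0<i<m$, both edges at $p_i$ have lengths in $[1,1+\kappa_i^2/2]$.
\item[(b)] $m\cos(\beta/2)\le|p_0p_m|<m$.
\item[(c)] An edge of a chain has at most one possible continuation at each end.
\end{enumerate}
\end{lemma}
\begin{proof}
If the edges at $p_i$ have lengths $a,b\ge1$, then $(a+b)\cos(\kappa_i/2)\le|p_{i-1}p_{i+1}|<2$, which gives~(a).

The lower bound in (b) follows by projecting on the direction that bisects the range of directions of the edges. The upper bound holds for $m=2$ by definition. For $m=3$ the points form a convex quadrilateral, whose diagonals are links, so $|p_0p_3|+|p_1p_2|<|p_0p_2|+|p_1p_3|<4$ and $|p_0p_3|<3$. Every larger $m$ is a sum of twos and threes.

By (a), a continuation lies within distance $0.11$ of the point obtained by extending the edge by one unit, which gives~(c).
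\end{proof}

Put $\tau=10^{-4}$, and let $r\ge2$ and $r'\ge10^6r$ be integers. A chain is \emph{long} if it has at least $r'/2$ edges and its bend is at most $1$.

\begin{lemma}\label{lem:long}
Let $R\ge2r'$. Suppose that a $\delta$-tent with apex $u$ satisfies $\varphi_2\ge1/40$ and $\varphi_{r'}-\varphi_r\le\tau$, or that the same holds for its left flank. Then there is a long chain that starts within distance $4r$ of $u$, and whose first edge has an outer normal $\nu$ with $\ip{\nu}{\delta}\ge1/50$.
\end{lemma}
\begin{proof}
By symmetry, consider the right flank, and put $\theta_i=\varphi_{i+1}-\varphi_i$.

We claim that $e_{i+1}$ is ahead of $e_i$ for $r<i<r'$. Otherwise the walk leaves $e_i$ before the projection of $m(e_i)$. It then also enters $e_i$ before that point, so $e_{i-1}$ is behind $e_i$ too. Thus $e_{i-1}$ and $e_{i+1}$ have the same end and the same middle point, and are equal. This contradicts $0<\varphi_{i+1}-\varphi_{i-1}\le\tau$.

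Let $p_i$ be the start of $e_i$. For $r<i\le r'-2$, the claim shows that $m(e_i)=p_{i+1}$, and that $e_i$ ends at $m(e_{i+1})=p_{i+2}$. Since $e_{i+1}$ crosses $e_i$ from right to left, $p_{i+1}$ lies strictly to the right of $e_i=p_ip_{i+2}$, at distance at most $3\theta_i$. So the path $p_{r+1},\dots,p_{r'}$ turns left at $p_{i+1}$, and each of its two edges there forms an angle of at most $4\theta_i$ with $e_i$. This path is therefore a chain, with bend at most $8\tau$ and at least $r'/2$ edges. It starts within distance $2(r+1)\le4r$ of $u$, and the directions of all its edges are within $5\tau$ of $\varphi_r$.

We have $1/40\le\varphi_r<\pi$. If $\varphi_r>\pi/2+10\tau$, then each edge rises by at least $4\tau$, and the chain rises by at least $2\tau r'>4r$. It would then end above $u$, which is impossible. Hence the direction $\varphi$ of the first edge lies in $[1/40-5\tau,\ \pi/2+15\tau]$, and $\ip{\nu}{\delta}=\sin\varphi\ge1/50$.
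\end{proof}

\subsection{Rails}

Let $L\ge1000r$ be an integer, and put
\[
\ell=10^4L^2,\qquad \eta=10^{-8}L^{-2}.
\]
A \emph{rail} is a chain $p_{-\ell},\dots,p_\ell$ with bend at most $\eta$. Its \emph{center} is $p_0$, its \emph{axis} is the line through $p_0p_1$, and its \emph{normal} is the outer normal of $p_0p_1$. Let $t$ be the unit vector in the direction of $p_0p_1$. By Lemma~\ref{lem:chain}(a), every edge vector of the rail is within $2\eta$ of $t$, so
\begin{equation}\label{eq:rail}
|p_i-(p_0+it)|\le2\ell\eta<10^{-3}\qquad\text{for all } |i|\le\ell .
\end{equation}

A point is \emph{ragged} if it starts a long chain whose first edge is not the edge $p_0p_1$ of a rail with the same outer side.

\begin{lemma}\label{lem:ragged}
If $r'\ge100\ell$, then the number of ragged points is $O(\ell n/(\eta r'))$.
\end{lemma}
\begin{proof}
A \emph{state} is an ordered pair of distinct points of $P$ at distance at most $1.01$, together with a side, left or right. There are $O(n)$ states. The state $(a,b)$ is \emph{followed} by the state $(b,b')$ with the same side if $a,b,b'$ is a chain with this outer side. By Lemma~\ref{lem:chain}(c), this relation arranges the states into disjoint paths and cycles.

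A long chain consists of at least $r'/2$ consecutive states, which are distinct since its bend is at most $1$. Cut each path or cycle that contains a long chain into blocks of between $r'/8$ and $r'/4$ consecutive states. There are $O(n/r')$ blocks.

In a given block, let $\sigma$ be the first state that starts a long chain, and let $C$ be that chain. Then $C$ covers the rest of the block and at least $\ell$ further states. So each state of the block that comes at least $\ell$ steps after $\sigma$ is the edge $p_0p_1$ of a subchain $p_{-\ell},\dots,p_\ell$ of $C$. Each turning angle of $C$ contributes to at most $2\ell$ of these subchains, so at most $2\ell/\eta$ of them have bend greater than $\eta$. The others are rails. Hence the block accounts for at most $\ell+2\ell/\eta$ ragged points.
\end{proof}

A rail is \emph{near} a point $u$ if its center is within distance $4r$ of $u$. We call $u\in P$ \emph{surrounded} if, for every $\delta\in\Delta$, some rail near $u$ has a normal $\nu$ with $\ip{\nu}{\delta}\ge1/50$. This notion depends on $r$ and $L$, but not on $r'$ or $R$.

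\section{Sparing Discs: Rigidity of Rails}
\label{sec:rigid}

In this section we prove the following bound, and then combine it with the results of Section~\ref{sec:rails}.

\begin{proposition}\label{prop:surr}
The number of surrounded points is $O(r^2n/L)$.
\end{proposition}

\subsection{Types and Patterns}

Tile the plane by $L\times L$ squares, and fix one square $Q$. We consider only rails that are near a point of $Q$. The centers of any two of them are at most $2L$ apart. Put $\omega=1/(1000L)$.

\begin{lemma}\label{lem:cross}
The axes of two such rails form an angle that is either smaller than $\omega$ or at least $59^\circ$. In the latter case the rails share a point, which is within distance $1$ of the intersection of the axes, and within $3L$ edges of both centers.
\end{lemma}
\begin{proof}
Suppose that the angle $\phi\in[0,\pi/2]$ is at least $\omega$. The axes meet at a point $o$, whose distance from either center is at most $2L/\sin\phi<\ell-2$. By~\eqref{eq:rail}, the second rail has a point $p$ within distance $0.501$ of $o$, and hence of the first axis. By~\eqref{eq:rail} again, $p$ is within distance $\sqrt{0.501^2+0.5^2}+0.001<1$ of a point of the first rail, so it belongs to both rails.

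Choose unit vectors $t,t'$ along the two axes that form the angle $\phi$. The rails have points within $2\eta$ of $p+t$ and of $p+t'$, respectively. These points are distinct, because $|t-t'|\ge2\sin(\omega/2)>4\eta$. So $2\sin(\phi/2)=|t-t'|\ge1-4\eta$, and $\phi\ge59^\circ$. The last claim follows from $2L/\sin59^\circ+2<3L$.
\end{proof}

The rails thus fall into at most three classes of nearly parallel rails. Choose the normal of one rail from each class. The normal of every rail forms an angle smaller than $\omega$ with one of the chosen vectors or with its opposite, and we call this vector the \emph{type} of the rail. There are at most six types, and the lines spanned by two non-parallel types form an angle of at least $59^\circ$. By~\eqref{eq:rail} and the choice of $\omega$, we have the following property.
\begin{quote}
$(*)$ If a rail of type $\pm\nu$ is near $u$, then up to distance $10L$ from its center, the rail and its axis lie in the strip $\{x : |\ip{x-u}{\nu}|\le5r\}$.
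\end{quote}

Let $u\in Q$ be surrounded. The types of the rails near $u$ do not lie in a closed halfplane bounded by a line through the origin. Indeed, suppose that they all have a nonpositive inner product with a unit vector $d$, and take $\delta\in\Delta$ within angle $\pi/1000$ of $d$. Then the normal $\nu$ of every rail near $u$ satisfies $\ip{\nu}{\delta}\le\pi/1000+\omega<1/50$, a contradiction.

An inclusion-minimal set of planar vectors that lies in no such halfplane consists either of three vectors whose convex hull has the origin in its interior, or of two pairs of opposite vectors. We call these sets of types \emph{triangle patterns} and \emph{parallelogram patterns}, respectively. There are $O(1)$ patterns. We say that $u$ \emph{has} a pattern if each of its types occurs near $u$. Every surrounded point of $Q$ has some pattern.

\subsection{Excluding Triangles}

\begin{lemma}\label{lem:tri}
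Two points $u,u'\in Q$ that have the same triangle pattern are less than $100r$ apart.
\end{lemma}
\begin{proof}
Let the pattern be $\{\nu_1,\nu_2,\nu_3\}$, and suppose that $|uu'|\ge100r$. The three halfplanes
\[
\ip{x}{\nu_j}\le\max\{\ip{u}{\nu_j},\ip{u'}{\nu_j}\},\qquad j=1,2,3,
\]
intersect in a triangle that contains $u$ and $u'$. Its angles are at least $59^\circ$, so its inradius is at least $|uu'|/4\ge25r$. For each $j$, take a rail of type $\nu_j$ near the point that attains the maximum. By~$(*)$, the three axes bound a triangle of inradius more than $19r$, and the normals of the rails point out of this triangle.

By Lemma~\ref{lem:cross}, the rails share a point close to each vertex of this triangle. Their portions between these points form a closed polygon, whose edges are nearly parallel to the sides of the triangle. The polygon has three convex corners, with angles $\alpha_1,\alpha_2,\alpha_3$. All its other vertices are reflex, since each rail turns to its outer side. Let $\kappa\in(0,3\eta]$ be the sum of the bends of the three portions. The total turning of the polygon gives
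\[
\alpha_1+\alpha_2+\alpha_3=\pi-\kappa .
\]
On the other hand, by Lemma~\ref{lem:chain}(a), the two edges at a corner have lengths $a,b\in[1,1+\kappa^2/2]$, and their other endpoints are at least $1$ apart. Hence
\[
\cos\alpha_j\le\frac{a^2+b^2-1}{2ab}\le\frac12+2\kappa^2,
\]
so $\alpha_j\ge\pi/3-3\kappa^2$. We get $\kappa\le9\kappa^2$, which contradicts $0<\kappa\le3\eta$.
\end{proof}

\subsection{Excluding Parallelograms}

A single concave parallelogram has no such defect in its angles, and we need two more rails. The reason for the contradiction is as follows. Two rails whose outer sides face away from each other sag towards each other. A rail that crosses them in the middle must then be shortened by bending, and the shortening is only quadratic in its bend. So each of the two families of rails has to bend much more than the other.

Call a set of points \emph{$\nu$-separated} if their inner products with $\nu$ differ pairwise by at least $100r$.

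\begin{lemma}\label{lem:par}
Let $U$ be the set of points of $Q$ that have the parallelogram pattern $\{\pm\nu_1,\pm\nu_2\}$. Then for $j=1$ or for $j=2$, the set $U$ contains no three $\nu_j$-separated points.
\end{lemma}
\begin{proof}
Suppose that $U$ contains both kinds of triples. Order the $\nu_1$-separated triple by decreasing inner product with $\nu_1$, and take rails $A_0,A_1,A_2$ near its points, of types $\nu_1,\nu_1,-\nu_1$, respectively. Thus the outer sides of $A_1$ and $A_2$ face away from each other, and $A_0$ lies on the outer side of $A_1$. Choose rails $B_0,B_1,B_2$ of types $\nu_2,\nu_2,-\nu_2$ in the same way.

By Lemma~\ref{lem:cross}, each $A_i$ shares a point $z_{ij}$ with each $B_j$. By~$(*)$, the three shared points on each rail appear in the order of their indices, and are at least $90r$ apart. The portion of a rail between two of them has at most $6L$ edges.

We first show that these portions form a grid. Let $t_1,t_2$ be unit vectors orthogonal to $\nu_1,\nu_2$, respectively. With suitable orientations, every edge vector of an $A$-rail is within $2\omega$ of $t_1$, and every edge vector of a $B$-rail is within $2\omega$ of $t_2$. Consider the quadrilateral formed by two $A$-rails and two $B$-rails. Let $x$ be the difference between the numbers of edges on its two $A$-sides, and define $y$ similarly for the $B$-sides. Adding the edge vectors around the quadrilateral gives $|xt_1\pm yt_2|\le24L\cdot2\omega<0.05$. The lines spanned by $t_1$ and $t_2$ form an angle of at least $59^\circ$, so the integers $x$ and $y$ are both $0$.

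We can therefore write the portions of $A_1$ and $A_2$ from $B_0$ to $B_2$ as $a_0,\dots,a_M$ and $a'_0,\dots,a'_M$, where $a_h=z_{11}$ and $a'_h=z_{21}$ for a common index $0<h<M$. Also, all three $B$-rails have the same number $m$ of edges between $A_1$ and $A_2$. We have $m,M\le6L$. Let $\alpha$ be the bend of $A_1$ between $z_{11}$ and $z_{12}$, and let $\beta$ be the bend of $B_1$ between $z_{11}$ and $z_{21}$. Both lie in $(0,\eta]$.

Let $w$ be the unit vector pointing from $a'_h$ to $a_h$. It is nearly parallel to $t_2$, so $\ip{w}{\nu_1}\ge\sin58^\circ$. Define
\[
f(i)=\ip{a_i-a'_i}{w},\qquad 0\le i\le M .
\]
Lemma~\ref{lem:chain}(b), applied to the three $B$-rails, gives
\begin{equation}\label{eq:ends}
f(0)<m,\qquad f(M)<m,\qquad f(h)\ge m\cos(\beta/2)\ge m-m\beta^2/8 .
\end{equation}

Let $\kappa_i$ be the turning angle of $A_1$ at $a_i$. The difference between the unit vectors of the two edges at $a_i$ has length $2\sin(\kappa_i/2)$, and forms an angle of at most $2\omega$ with $\nu_1$. By Lemma~\ref{lem:chain}(a), it differs from $a_{i+1}-2a_i+a_{i-1}$ by at most $\kappa_i^2$. Hence
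\[
\ip{a_{i+1}-2a_i+a_{i-1}}{w}\ge0.8\kappa_i-\kappa_i^2\ge\kappa_i/2 .
\]
The corresponding quantity for $A_2$ is negative, as the type of $A_2$ is $-\nu_1$. So the second difference $f''(i)=f(i+1)-2f(i)+f(i-1)$ is at least $\kappa_i/2$ for all $0<i<M$. Every function on $\{0,\dots,M\}$ satisfies
\[
f(h)=\frac{(M-h)f(0)+hf(M)}{M}-\sum_{i=1}^{M-1}\frac{\min\{i,h\}\,(M-\max\{i,h\})}{M}\,f''(i),
\]
and all the weights in the sum are at least $1/M$. Thus $f(h)<m-\alpha/(2M)$. Together with~\eqref{eq:ends}, this yields
\[
\alpha<mM\beta^2/4\le9L^2\beta^2 .
\]
Exchanging the roles of the $A$-rails and the $B$-rails gives $\beta<9L^2\alpha^2$. Since $9L^2\eta<1$, we get $\alpha<\beta<\alpha$, a contradiction.
\end{proof}

\subsection{Counting the Blocked Points}

\begin{proof}[Proof of Proposition~\ref{prop:surr}]
Fix a square $Q$ and a pattern, and let $U$ be the set of points of $P\cap Q$ that have this pattern. By Lemmas~\ref{lem:tri} and~\ref{lem:par}, the pattern contains two non-parallel types $\nu_1,\nu_2$ such that $U$ has no three $\nu_1$-separated points. Hence $U$ is covered by two strips of width $200r$ orthogonal to $\nu_1$.

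Take a maximal $\nu_2$-separated subset of $U$, and let $g$ be its size. Then $U$ is also covered by $g$ strips of width $200r$ orthogonal to $\nu_2$. So $U$ is covered by $2g$ parallelograms of diameter $O(r)$, and $|U|=O(gr^2)$.

Each of the $g$ chosen points has a rail of type $\nu_2$ near it. By~$(*)$, the $2L+1$ central points of these rails form pairwise disjoint sets, and they all lie within distance $2L$ of $Q$. If $n_Q$ is the number of points of $P$ within this distance of $Q$, we get $g\le n_Q/L$, and so $|U|=O(r^2n_Q/L)$. The claim follows by summing over the $O(1)$ patterns and over all squares, since $\sum_Qn_Q=O(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocked}]
Put $k_0=5000/\tau$. We define integers $2=r_0<r_1<\dots<r_{k_0}$, which depend only on $\eps$. Given $r=r_k$, first choose $L\ge1000r$ so large that Proposition~\ref{prop:surr} gives at most $\eps n/(2k_0)$ surrounded points. This fixes $\ell$ and $\eta$. By Lemma~\ref{lem:ragged}, the number of points of $P$ within distance $4r$ of a ragged point is $O(r^2\ell n/(\eta r'))$. Choose $r'=r_{k+1}\ge\max\{10^6r,100\ell\}$ so large that this number is at most $\eps n/(2k_0)$ too. Finally, put $R=2r_{k_0}$.

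Let $u$ be blocked. For each $\delta\in\Delta$, choose a $\delta$-tent with apex $u$, and a flank of it whose second link has direction at least $1/40$, as provided by Lemma~\ref{lem:lean}. By Lemma~\ref{lem:flank}, each flank turns by less than $5$ in total. So there are fewer than $5/\tau$ indices $k$ for which it turns by more than $\tau$ between its $r_k$-th and its $r_{k+1}$-th link. As there are $1000$ flanks, some index $k<k_0$ is not of this kind for any of them.

With the parameters of this index, Lemma~\ref{lem:long} gives a long chain for every $\delta\in\Delta$. Either one of these chains starts at a ragged point, within distance $4r_k$ of $u$, or their first edges all extend to rails near $u$, and $u$ is surrounded. By our choices, each index accounts for at most $\eps n/k_0$ points $u$, so at most $\eps n$ points are blocked.
\end{proof}

This completes the proofs of Theorems~\ref{thm:spare} and~\ref{thm:main}.

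\section{The Lifting Model}
\label{sec:lift}

In this section the discs are labeled and may have arbitrary radii. Bereg and Dumitrescu~\cite{BD} consider the \emph{blocking graph} on the labels, which has an arc from $i$ to $j\ne i$ if the start disc of $i$ overlaps the target disc of $j$. They show that the bipartite graph of overlaps between start discs and target discs is planar, and deduce from its average degree that the blocking graph has an acyclic induced subgraph on at least $n/5$ vertices. We use their planarity result together with the standard greedy coloring of a digraph into acyclic classes~\cite{NL}.

\begin{theorem}\label{thm:lift}
In the lifting model, $\lfloor7n/4\rfloor$ moves always suffice for $n$ labeled discs of arbitrary radii.
\end{theorem}
\begin{proof}
The start and target discs of any $k\ge 1$ labels induce a planar bipartite graph on $2k$ vertices. It has fewer than $4k$ edges, and so it has a vertex of degree at most $3$. Hence every induced subgraph of the blocking graph has a vertex whose out-degree or in-degree is at most $3$.

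We color the blocking graph with four colors, so that no directed cycle is monochromatic. Remove such a vertex $v$, and color the rest by induction. Then give $v$ a color that appears on none of its out-neighbors, or on none of its in-neighbors, according to which of the two sets is small. No monochromatic cycle passes through $v$.

Let $I$ be the largest color class. Move the discs outside $I$ away, move the discs of $I$ to their targets in topological order, and bring the other discs to their targets. This takes $2n-|I|\le\lfloor7n/4\rfloor$ moves.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that a constant fraction of any set of labeled congruent discs can be slid directly to their targets, so the universal algorithm is not asymptotically optimal for them. Congruence is used in two essential ways: rails cross at angles of at least about $60^\circ$, and their discs are equally spaced, so that crossing rails form a grid.

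The main remaining problem is to find the correct leading constant, which is now known to be at least $5/3$ and strictly less than $2$. Our radius $R$ is obtained by iterating a polynomial $5\cdot10^7$ times, and a useful value of $c$ will need a different argument. In the lifting model, the constant for labeled discs lies between $5/3$ and $7/4$.

It would also be interesting to know whether Theorem~\ref{thm:main} extends to discs whose radii have a bounded ratio, or to congruent balls in higher dimensions. Finally, Theorem~\ref{thm:spare} gives no control over which direction is good for a given disc. Such control might lead to an improvement of the $3n/2+o(n)$ bound for unlabeled sliding discs.

\end{document}
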